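# Backbone colouring of chordal graphs with a constant number of extra colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broersma, Fomin, Golovach and Woeginger asked whether there is a constant $c$ such that every chordal graph $G$ with a forest backbone has a backbone colouring with $\chi(G)+c$ colours. The best previous bound was $\chi(G)+O(\sqrt{\chi(G)})$. We answer the question affirmatively with $c=10$, and show that $c\ge 3$ is necessary. More generally, a subgraph-closed class of backbones admits such a constant if and only if it excludes some complete bipartite graph. For separation $q$ and backbones of maximum average degree at most $2d$, we show that the worst-case number of extra colours is $\Theta(qd)$.

## 1. Introduction

All graphs are finite and simple. Let $H$ be a spanning subgraph of $G$, called the *backbone*, and let $q\ge2$ be an integer. A *$q$-backbone $k$-colouring* of $(G,H)$ is a proper colouring $c:V(G)\to\{1,\dots,k\}$ with $|c(u)-c(v)|\ge q$ for every $uv\in E(H)$. The least such $k$ is $\mathrm{BBC}_q(G,H)$. Taking colours in $\mathbb Z_k$, with cyclic distance, defines the circular version $\mathrm{CBC}_q(G,H)$. Clearly
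$$\chi(G)\le \mathrm{BBC}_q(G,H)\le \mathrm{CBC}_q(G,H).$$

Broersma, Fomin, Golovach and Woeginger [4] introduced backbone colourings. They showed that, for $q=2$, a tree backbone can force $2\chi(G)-1$ colours in general, whereas $\chi(G)+2$ colours suffice when $G$ is a split graph. They asked whether an additive bound holds for all *chordal* graphs, that is, graphs with no induced cycle of length at least four.

> **Problem** ([4]; see also [3, Problem 2]). Is there a constant $c$ such that $\mathrm{BBC}_2(G,H)\le\chi(G)+c$ for every chordal graph $G$ and every spanning forest $H$ of $G$?

### Previous results

For chordal $G$, the bound $\chi(G)+4$ holds when $H$ is a Hamiltonian path [4]. The same argument gives $\chi(G)+2\Delta(H)$ for any $H$. To my knowledge, the strongest results on the problem are those of Araújo, Nisse and Picasarri-Arrieta [3]. Write $\chi=\chi(G)$, and let $\mathrm{mad}(H)$ be the maximum average degree of a subgraph of $H$. They proved the following for chordal $G$.

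- If $\mathrm{mad}(H)\le\mu$, then $\mathrm{BBC}_2(G,H)\le \chi+2\sqrt{\mu\chi}+3\mu$. For forests this gives $\chi+2\sqrt{2\chi}+6$.
- If $H$ has no $C_4$ subgraph, then $\mathrm{BBC}_2(G,H)\le\frac32\chi+4$.
- If $H$ is bipartite and $G$ is an interval graph in which each vertex lies in at most two maximal cliques, then $\mathrm{BBC}_2(G,H)\le\chi+3$.
- For infinitely many values of $\chi$, there are examples with $H$ bipartite and $\mathrm{BBC}_2(G,H)\ge\frac53\chi$.

### New results

Our first theorem solves the problem. It also shows that the split-graph bound $\chi+2$ does not extend to chordal graphs.

**Theorem 1.** *If $G$ is chordal and $H$ is a spanning forest of $G$, then*
$$\mathrm{BBC}_2(G,H)\le\mathrm{CBC}_2(G,H)\le\chi(G)+10.$$
*For every $n\ge19$ there is a chordal graph $G$ with $\chi(G)=n$ and a spanning tree $T$ such that $\mathrm{BBC}_2(G,T)\ge n+3$.*

An additive constant exists for a much larger class of backbones.

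**Theorem 2.** *Let $q,t\ge2$ and $s=(2q-1)(t-1)$. If $G$ is chordal and the backbone $H$ has no $K_{t,t}$ subgraph, then*
$$\mathrm{CBC}_q(G,H)\le\chi(G)+(2q-1)(s-1)+2\binom st.$$
*In particular, $\mathrm{CBC}_2(G,H)\le\chi(G)+12$ if $H$ has no $C_4$ subgraph.*

**Corollary 3.** *Fix $q\ge2$ and a class $\mathcal H$ of graphs closed under taking subgraphs. The difference $\mathrm{BBC}_q(G,H)-\chi(G)$ is bounded over all chordal graphs $G$ and backbones $H\in\mathcal H$ if and only if $K_{t,t}\notin\mathcal H$ for some $t$.*

*Proof.* If some $K_{t,t}$ is excluded, apply Theorem 2. Otherwise $\mathcal H$ contains every bipartite graph. Since $\mathrm{BBC}_q\ge\mathrm{BBC}_2$, the $\frac53\chi$ examples of [3] show that the difference is unbounded. ∎

For sparse backbones we determine the additive term up to an absolute constant factor.

**Theorem 4.** *Let $q\ge2$ and $d\ge1$ be integers. If $G$ is chordal and the backbone $H$ satisfies $\mathrm{mad}(H)\le2d$, then*
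$$\mathrm{CBC}_q(G,H)\le\chi(G)+36(q-1)d
\qquad\text{and}\qquad
\mathrm{CBC}_2(G,H)\le\chi(G)+15d-3.$$
*For every $n>d$ there is such a pair with $\chi(G)=n$ and $\mathrm{BBC}_q(G,H)\ge n+(q-1)d$.*

### Method

The proof of Lemma 5 resembles the scheme that Araujo, Cezar and Silva [2] used to find the *best* spanning tree backbone of a graph. They choose a proper colouring with a largest good part. They then enlarge that part by a Kempe switch that gives a new vertex a suitable colour, after showing that the Kempe chain misses the good part.

Here the backbone is prescribed. Chordality makes the Kempe chain miss the good part, so the switch acts as a greedy extension step (Section 2). The main difficulty is that a suitable colour need not exist, because the new vertex may have up to $\chi(G)-1$ backbone neighbours in the good part.

We therefore strengthen the meaning of "good": every *small set of future vertices* must still be colourable compatibly with the current clique. A double count shows that only boundedly many vertices can be short of colours at once. We serve those vertices first, and this preserves the stronger condition.

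This invariant is similar in spirit to the one in Friedman and Pippenger's tree-embedding theorem [5]. The closure step in Section 4 is a standard device for sparse graphs, used for example in [1].

The proofs of Theorems 1, 2 and 4 rely on only two classical facts.

- The vertices of a chordal graph can be ordered so that the earlier neighbours of each vertex form a clique [6].
- For an integer $d$, a graph $H$ has an orientation with all out-degrees at most $d$ if and only if $\mathrm{mad}(H)\le2d$ [7].

## 2. Growing a good part by Kempe switches

In Sections 2–4, $G$ is a chordal graph with vertex set $V$, $H$ is a spanning subgraph of $G$, and $\chi=\chi(G)$. Colours are elements of $\mathbb Z_k$, where $k\ge\chi$.

Two colours are *close* if they are distinct and their cyclic distance is less than $q$. Each colour is close to at most $2q-2$ colours. A colouring of a subset of $V$ is *valid* if $G$-adjacent vertices receive distinct colours and no two $H$-adjacent vertices receive close colours. A valid colouring of $V$ shows that $\mathrm{CBC}_q(G,H)\le k$.

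A *state* is a triple $(K,\varphi,W)$, where $K$ is a possibly empty clique of $G$, $\varphi$ is a valid colouring of $K$, and $W\subseteq V\setminus K$. We think of $W$ as the set of future vertices. We write $K+v$ for $K\cup\{v\}$ and $W-v$ for $W\setminus\{v\}$.

**Lemma 5.** *Suppose that some states are declared* safe *in such a way that the following hold.*

- **(S1)** *The state $(\emptyset,\emptyset,V)$ is safe.*
- **(S2)** *If $(K,\varphi,W)$ is safe, $K'\subseteq K$ and $W'\subseteq W$, then $(K',\varphi|_{K'},W')$ is safe.*
- **(S3)** *If $(K,\varphi,W)$ is safe, $v\in W$ and $K+v$ is a clique, then $\varphi$ has an extension $\varphi'$ such that $(K+v,\varphi',W-v)$ is a safe state.*

*Then $\mathrm{CBC}_q(G,H)\le k$.*

*Proof.* Order $V$ as $v_1,\dots,v_N$ so that the set $K_i$ of earlier $G$-neighbours of $v_i$ is a clique. Put $B_i=K_i+v_i$ and $W_i=\{v_{i+1},\dots,v_N\}$, with $W_0=V$.

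Given a proper colouring $c:V\to\mathbb Z_k$, call $v_i$ *settled* if $(B_i,c|_{B_i},W_i)$ is a safe state. Choose $c$ so that the initial segment of settled vertices is as long as possible. If all vertices are settled, then $c$ is valid, because every edge lies in some $B_i$. So suppose that $v_j$ is the first unsettled vertex.

The state $(K_j,c|_{K_j},W_{j-1})$ is safe. If $K_j=\emptyset$, this follows from (S1) and (S2). Otherwise, let $v_i$ be the last vertex of $K_j$. Then $v_i$ is settled, $K_j\subseteq B_i$ and $W_{j-1}\subseteq W_i$, so (S2) applies.

By (S3), there is a colour $x$ such that giving $v_j$ colour $x$, while keeping $c$ on $K_j$, would settle $v_j$. We have $x\ne c(v_j)$, and neither of these two colours appears on $K_j$. Let $C$ be the component containing $v_j$ in the subgraph of $G$ induced by the vertices of colours $x$ and $c(v_j)$.

We claim that $C$ contains none of $v_1,\dots,v_{j-1}$. Otherwise take a shortest path in $C$ from $v_j$ to this set. The path is induced in $G$. It has an internal vertex, since $C$ misses $K_j$. All its internal vertices come after $v_j$, so its vertex of largest index is internal. The two neighbours of that vertex on the path are earlier than it, and hence adjacent. This contradicts the path being induced.

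Switch the two colours on $C$. The new colouring is proper, and $v_1,\dots,v_j$ are all settled. This contradicts the choice of $c$. ∎

We use the following terminology for a valid colouring $\varphi$ of a clique $K$. The set of *free* colours is $F=\mathbb Z_k\setminus\varphi(K)$. A free colour $x$ is *blocked* for a vertex $u\notin K$ if $u$ has an $H$-neighbour $y\in K$ such that $\varphi(y)$ is close to $x$. The other free colours are *available* for $u$, and they form the set $A(u)$.

In the situation of (S3) we have $|K|\le\chi-1$, and so
$$|F|\ge k-\chi+1. \tag{1}$$

## 3. Forests and backbones without large bicliques

Write $z^+=\max\{z,0\}$. We prove one general bound and then specialise it.

**Proposition 6.** *Let $a\ge1$ be an integer, let $s=(2q-1)a$, and let $M\ge0$. Suppose that every $S\subseteq V$ with $|S|=s$ satisfies*
$$\sum_{y\in V\setminus S}\bigl(|N_H(y)\cap S|-a\bigr)^+\le M. \tag{2}$$
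*Then $\mathrm{CBC}_q(G,H)\le k$, where*
$$k=\chi+(2q-1)(s-1)+\lfloor 2M/a\rfloor.$$

Call a set of colours *separated* if no two of its members are close. Any colour $z$ is close to at most two members of a separated set: at most one among $z+1,\dots,z+q-1$, and at most one among $z-1,\dots,z-q+1$.

**Lemma 7.** *Assume the hypotheses of Proposition 6, with $k$ as stated there. Let $\varphi$ be a valid colouring of a clique $K$ with $|K|\le\chi-1$. Let $R$ be an inclusion-maximal separated subset of $F$. Then at most $s-1$ vertices $u\notin K$ satisfy $|A(u)\cap R|\le s-1$.*

*Proof.* Suppose that $S$ is a set of $s$ such vertices. For $y\in K$ put
$$e(y)=(|N_H(y)\cap S|-a)^+.$$
By (2), $\sum_{y\in K}e(y)\le M$.

For $x\in R$, let $Y_x$ be the set of vertices of $K$ whose colour is close to $x$. Let $f(x)$ be the number of free colours that are equal or close to $x$. Since $\varphi$ is injective,
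$$f(x)+|Y_x|\le2q-1.$$
By maximality of $R$, every free colour is equal or close to a member of $R$. Hence
$$\sum_{x\in R}f(x)\ge|F|.$$

A colour $x\in R$ is blocked for at most $\sum_{y\in Y_x}(a+e(y))$ vertices of $S$. The number of vertices of $S$ for which it is available is therefore at least
$$s-a|Y_x|-\sum_{y\in Y_x}e(y)\ \ge\ a f(x)-\sum_{y\in Y_x}e(y).$$
Each $y\in K$ lies in at most two of the sets $Y_x$. Summing over $x\in R$ gives
$$\sum_{u\in S}|A(u)\cap R|\ \ge\ a|F|-2M.$$

Now $|F|\ge k-\chi+1>(2q-1)(s-1)+2M/a$, so the right side exceeds $s(s-1)$. The left side is at most $s(s-1)$ by the choice of $S$, a contradiction. ∎

*Proof of Proposition 6.* Declare $(K,\varphi,W)$ safe if there is a separated set $R\subseteq F$ with the following property:

> $(*)$ For every $S\subseteq W$ with $|S|\le s-1$, the sets $A(u)\cap R$, for $u\in S$, have a system of distinct representatives.

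We verify the conditions of Lemma 5.

**(S1).** When $K=\emptyset$, every colour is available for every vertex. A maximal separated subset of $\mathbb Z_k$ has at least $k/(2q-1)\ge s-1$ members, so it satisfies $(*)$.

**(S2).** Shrinking $K$ can only enlarge $F$ and the sets $A(u)$. The same set $R$ therefore works.

**(S3).** Let $(K,\varphi,W)$ be safe, let $v\in W$, and suppose that $K+v$ is a clique. Enlarging $R$ preserves $(*)$, so we may assume that $R$ is a maximal separated subset of $F$. Put
$$P=\{u\in W:\ |A(u)\cap R|\le s-1\}.$$
Lemma 7 gives $|P|\le s-1$. By $(*)$, we can choose distinct representatives $r(u)\in A(u)\cap R$ for $u\in P$. If $v\notin P$, then $|A(v)\cap R|\ge s$, so we can also choose $r(v)\in A(v)\cap R$ different from all of these.

Extend $\varphi$ to $\varphi'$ by giving $v$ the colour $x=r(v)$. This is valid, since $x\in A(v)$. Let $A'(u)$ denote the available sets for $\varphi'$, and put $R'=R\setminus\{x\}$. The set $R'$ is separated, and its members are free for $\varphi'$. None of them is close to $x$, so
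$$A'(u)\cap R'=(A(u)\cap R)\setminus\{x\}\qquad\text{for all }u\in W-v.$$

Let $S\subseteq W-v$ with $|S|\le s-1$. The vertices of $S\cap P$ keep their representatives, none of which is $x$. Each $u\in S\setminus P$ satisfies $|A'(u)\cap R'|\ge s-1\ge|S|$, so the remaining representatives can be chosen greedily. Thus $R'$ shows that $(K+v,\varphi',W-v)$ is safe.

Lemma 5 completes the proof. ∎

*Proof of the upper bound in Theorem 1.* Take $q=2$ and $a=1$, so that $s=3$. Given a set $S$ of three vertices, let $Y$ be the set of vertices outside $S$ with an $H$-neighbour in $S$. The $H$-edges between $S$ and $Y$ form a forest, so there are at most $|Y|+2$ of them. Hence (2) holds with $M=2$. Proposition 6 gives $k=\chi+6+4=\chi+10$. ∎

*Proof of Theorem 2.* Take $a=t-1$. For every integer $j\ge0$ we have $(j-t+1)^+\le\binom jt$. Any $t$ vertices have at most $t-1$ common neighbours in $H$. So for $|S|=s$,
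$$\sum_{y\notin S}\bigl(|N_H(y)\cap S|-a\bigr)^+
\le\sum_{y\notin S}\binom{|N_H(y)\cap S|}{t}
\le(t-1)\binom st.$$
Apply Proposition 6 with $M=(t-1)\binom st$. For $q=t=2$ we have $s=3$, and the additive term is $6+6=12$. ∎

*Proof of the bound $\chi+15d-3$ in Theorem 4.* Orient $H$ with out-degrees at most $d$. Take $q=2$ and $a=d$, so that $s=3d$. For $y\notin S$, the quantity $(|N_H(y)\cap S|-d)^+$ is at most the number of arcs from $S$ to $y$. Hence (2) holds with $M=ds=3d^2$. The additive term is $3(3d-1)+6d=15d-3$. ∎

## 4. A bound linear in both $q$ and $d$

For backbones with $\mathrm{mad}(H)\le 2d$, Proposition 6 gives an additive term of order $q^2d$. To save a factor of $q$, we drop the requirement that all colours set aside be separated.

*Proof of the bound $\chi+36(q-1)d$ in Theorem 4.* Put
$$m=(2q-2)d,\qquad k=\chi+18m.$$
Orient $H$ with out-degrees at most $d$. Every set $X\subseteq V$ spans at most $d|X|$ edges of $H$. By repeatedly removing a vertex of minimum degree, we can therefore order any set $X$ so that each vertex has at most $2d$ earlier $H$-neighbours in $X$. Call such an order *sparse*.

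Declare $(K,\varphi,W)$ safe if, for every $S\subseteq W$ with $|S|\le4m$, the colouring $\varphi$ extends to an injective valid colouring of $K\cup S$.

For (S1), colour $S$ greedily in a sparse order. At each step fewer than $4m+2d(2q-2)=6m$ colours are excluded, so the process succeeds. Condition (S2) follows by restriction.

For (S3), let $(K,\varphi,W)$ be safe, let $v\in W$, and suppose that $K+v$ is a clique. The sets $F$ and $A(u)$ below always refer to $(K,\varphi)$. By (1), $|F|>18m$.

**Step 1: few vertices are short of colours.** Let
$$P=\{u\in W:\ |A(u)|<8m\}.$$
We claim that $|P|<2m$. We may assume that $P\ne\emptyset$.

Count the pairs $(u,x)\in P\times F$ such that $x$ is blocked for $u$. There are more than $|P|(|F|-8m)$ of them. Each has a witness $y\in K$ such that $uy\in E(H)$ and $\varphi(y)$ is close to $x$.

- At most $m|F|$ pairs have a witness whose edge is directed from $y$ to $u$. Indeed, each $x$ allows at most $2q-2$ choices of $y$, and each $y$ allows at most $d$ choices of $u$.
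- At most $m|P|$ pairs have a witness whose edge is directed from $u$ to $y$. Indeed, each $u$ allows at most $d$ choices of $y$, and each $y$ allows at most $2q-2$ choices of $x$.

Thus $|P|(|F|-9m)<m|F|$. Since $|F|-9m>|F|/2$, the claim follows.

**Step 2: take a closure.** Start with $Q=P\cup\{v\}$, which has at most $2m$ vertices. While some vertex of $W\setminus Q$ has at least $2d$ $H$-neighbours in $Q$, add it to $Q$.

After $j$ additions, $Q$ spans at least $2dj$ and at most $d(2m+j)$ edges of $H$. Hence $j\le2m$. The final set $Q\subseteq W$ therefore has at most $4m$ vertices, and each vertex of $W\setminus Q$ has at most $2d-1$ $H$-neighbours in $Q$.

By safety, $\varphi$ extends to an injective valid colouring $\psi$ of $K\cup Q$. Let $\varphi'=\psi|_{K+v}$.

**Step 3: the new state is safe.** Let $S\subseteq W-v$ with $|S|\le4m$. Keep $\psi$ on $K\cup\{v\}\cup(S\cap Q)$, and colour $S\setminus Q$ greedily in a sparse order.

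When a vertex $u$ is reached, at most $4m$ vertices outside $K$ are coloured. At most $(2d-1)+2d$ of them are $H$-neighbours of $u$. The coloured vertices outside $K$ therefore exclude at most
$$4m+(4d-1)(2q-2)<8m$$
colours. Since $u\notin P$, we have $|A(u)|\ge8m$, so some colour of $A(u)$ is not excluded. Giving it to $u$ keeps the colouring injective and valid.

Thus $(K+v,\varphi',W-v)$ is safe. Lemma 5 gives $\mathrm{CBC}_q(G,H)\le\chi+18m=\chi+36(q-1)d$. ∎

## 5. Lower bounds

In this section colours are integers.

*Proof of the lower bound in Theorem 1.* Let $n\ge19$, and start with a clique $K$ on $n$ vertices and no backbone edges. For every ordered tuple $(y_0,\dots,y_6)$ of distinct vertices of $K$, add six new vertices as follows.

Begin with $K$ as the *current clique*. At each step, drop one vertex from the current clique; it remains a vertex of $G$. Replace it by a new vertex joined in $G$ to the other $n-1$ vertices of the current clique. The table lists the steps and the new edges that are put in the backbone.

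| Step | Vertex dropped | New vertex | New backbone edges |
|---|---|---|---|
| 1 | $y_1$ | $b_1$ | $b_1y_2$ |
| 2 | $y_3$ | $b_2$ | $b_2y_2$ |
| 3 | $y_2$ | $u$ | none |
| 4 | $y_0$ | $b_3$ | $b_3u$ |
| 5 | $y_4$ | $b_4$ | $b_4u$ |
| 6 | $y_5$ | $w$ | $wu,\ wy_6$ |

Different tuples use different new vertices. Each new vertex is attached to a clique of size $n-1$, so the resulting graph $G$ is connected and chordal, with $\chi(G)=n$.

In the backbone, each tuple contributes three trees, on $\{b_1\}$, $\{b_2\}$ and $\{u,b_3,b_4,w\}$. Each is joined to $K$ by a single edge. The backbone is therefore a forest, and we extend it to a spanning tree $T$ of $G$.

Suppose that $c$ is a $2$-backbone $(n+2)$-colouring of $(G,T)$. Exactly two colours $\alpha,\beta$ are missing from $K$. The other $n\ge19$ colours form at most three intervals, so $c(K)$ contains seven consecutive colours $z,\dots,z+6$. Consider the tuple with $c(y_i)=z+i$ for all $i$.

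The backbone edges to $y_2$ prevent $b_1$ and $b_2$ from using $z+1$ or $z+3$. Hence $\{c(b_1),c(b_2)\}=\{\alpha,\beta\}$. It follows that
$$x:=c(u)\in\{z+1,z+2,z+3\}.$$

The vertices $b_3$ and $b_4$ must now take distinct colours in
$$\{z,\dots,z+4\}\setminus\{x-1,x,x+1\}.$$
This set has exactly two members, so both are used.

The only colours absent from the $G$-neighbours of $w$ are therefore $x-1$, $x+1$ and $z+5$. The backbone edge $wu$ forbids the first two, and $wy_6$ forbids the third. This contradiction shows that $\mathrm{BBC}_2(G,T)\ge n+3$. ∎

*Proof of the lower bound in Theorem 4.* Let $G$ be the complete graph on $\{1,\dots,n\}$, where $n>d$. Let $H$ consist of all edges with an end in $\{1,\dots,d\}$. Orienting each edge towards its smaller end gives out-degrees at most $d$, so $\mathrm{mad}(H)\le2d$.

Given a $q$-backbone colouring, list the vertices in increasing order of colour. This gives a Hamiltonian path, which we root at the vertex $n$. The edges joining $1,\dots,d$ to their parents on this path are $d$ distinct edges of $H$. So at least $d$ of the $n-1$ consecutive colour differences are at least $q$, and the others are at least $1$. The largest colour is therefore at least $n+(q-1)d$. ∎

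## 6. Concluding remarks

Every graph $G$ is a spanning subgraph of a chordal graph with chromatic number $\mathrm{tw}(G)+1$, where $\mathrm{tw}$ denotes treewidth. All our upper bounds therefore hold for arbitrary graphs with $\chi(G)$ replaced by $\mathrm{tw}(G)+1$. For example, $\mathrm{BBC}_2(G,H)\le\mathrm{tw}(G)+11$ for every graph $G$ and every spanning forest $H$.

The best constant in the problem of Broersma, Fomin, Golovach and Woeginger lies between $3$ and $10$. We have not determined its exact value, nor the optimal dependence on $t$ in Theorem 2.

## References

1. N. Alon and M. Krivelevich, The concentration of the chromatic number of random graphs, *Combinatorica* 17 (1997), 303–313.
2. J. Araujo, A. A. Cezar and A. Silva, On the existence of tree backbones that realize the chromatic number on a backbone coloring, *J. Graph Theory* 85 (2017), 808–813. arXiv:1511.05398.
3. J. Araújo, N. Nisse and L. Picasarri-Arrieta, Backbone colouring of chordal graphs, arXiv:2508.02980 (2025).
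4. H. Broersma, F. V. Fomin, P. A. Golovach and G. J. Woeginger, Backbone colorings for graphs: tree and path backbones, *J. Graph Theory* 55 (2007), 137–152.
5. J. Friedman and N. Pippenger, Expanding graphs contain all small trees, *Combinatorica* 7 (1987), 71–76.
6. D. R. Fulkerson and O. A. Gross, Incidence matrices and interval graphs, *Pacific J. Math.* 15 (1965), 835–855.
7. S. L. Hakimi, On the degrees of the vertices of a directed graph, *J. Franklin Inst.* 279 (1965), 290–308.
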